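# Eliminating univalence from set-level constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Voevodsky's conjecture on the elimination of univalence at all set-level types. These are the types built from finite types and arbitrary sets by $\Pi$-, $\Sigma$-, identity and $W$-types. They include functions on the natural numbers and functionals of every finite type. Every term of such a type in homotopy type theory (HoTT), however it uses univalent universes and propositional truncation, is identified in HoTT with a term of Martin-Löf type theory with function extensionality. The original conjecture is the case of closed natural numbers. The proof relates HoTT to a cubical set model built from its own sets. The relation lives in presheaves over the strict Rezk completion of the syntax, and takes values in truncated types that are definable in HoTT.

## 1. Introduction

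Voevodsky asked [Voe10] for an algorithm that takes a closed natural number $t$ defined with the univalence axiom, and returns a natural number $t^\circ$ defined without it, together with an identification of $t$ with $t^\circ$. This is now a theorem, known as homotopy canonicity. A proof was announced by Sattler and Kapulkin [SK19], and Bocquet [Boc23] gave a constructive proof using strict Rezk completions.

Homotopy canonicity treats one number at a time. Consider a closed function $f:\mathbb N\to\mathbb N$ of HoTT, for example the one that sends $n$ to the number of connected components of the type of groups of order $n$. Canonicity identifies each of $f(0),f(1),\dots$ with a numeral, by a separate proof each time. It says nothing about $f(n)$ for a variable $n$, so it does not let us replace $f$ in a theorem by a function defined without univalence. Interpreting $f$ in a constructive model yields such a function, with the right values at numerals. But the model does not provide a term of HoTT identifying the two. The same problem arises for functionals, and for constructions on an arbitrary group or ring.

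We solve it for all these types at once. A *signature* declares some sets, families of sets and elements. A *set-level type* is built from a signature without mentioning universes or truncations (Definition 2.1). As in [Boc23], Martin-Löf type theory (MLTT) includes function extensionality.

**Theorem 1.1.** Let $A$ be a set-level type over a signature $\Theta$. To every term $\Theta\vdash t:A$ of HoTT one can associate a term $\Theta\vdash t^\circ:A$ of MLTT such that:

1. there is a term of $\mathsf{Id}_A(t,t^\circ)$ in HoTT;
2. $\mathsf{Id}_A(t,u)$ has a term in HoTT if and only if $\mathsf{Id}_A(t^\circ,u^\circ)$ has a term in MLTT.

The restriction concerns only the type $A$, and the term $t$ is arbitrary. Some restriction is needed, since $A$ could otherwise be the univalence axiom itself. Derivations can be enumerated, so the theorem gives the algorithm that Voevodsky asked for, at every set-level type.

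Our version of HoTT is that of [Boc23], extended with propositional truncation. We do not treat general higher inductive types. Our metatheory is classical: ZFC with countably many inaccessible cardinals.

The term $t^\circ$ is the expected one. We build the cubical set model inside MLTT and interpret $t$ there. The difficulty is to prove (1). We use a logical relation between each type $A$ and its interpretation $[\![A]\!]$, a Kan complex whose sets of cubes are types. This relation must meet two requirements.

- Its values must be types of HoTT. At $\mathbb N$ the relation has to be equality, for variables as well as numerals. The only induction principle available for a variable is that of HoTT, which applies only to families of types.
- At a function type it must quantify over the points of a Kan complex, coherently in all dimensions. Written out directly, this is an infinite tower of conditions and not a type.

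We meet both by truncating the relations, while leaving the types untruncated. The relation over a type of level $k$ is a family of $k$-types. Quantifying over a Kan complex then involves finitely many dimensions, and the result is equivalent to a type of HoTT (Lemma 4.8). The relation over the $k$-th universe consists of all such families, so it is a $(k+1)$-type, as required at level $k+1$.

It remains to respect judgmental equalities. For this we work in simplicial presheaves over the strict Rezk completion of the syntax. There the types of HoTT and the Kan complexes of MLTT both become objects, strictly functorially, and definability in HoTT becomes a proposition.

### Related work

Homotopy canonicity for one univalent universe of sets is due to Shulman [Shu15]. Its analogue for cubical type theory is proved in [CHS22]. Rathjen [Rat17] used a cubical model to show that univalence adds no proof-theoretic strength. It is folklore that such a model turns an inhabitant of a universe-free type into a univalence-free inhabitant, and Section 3 is a version of that argument. The new content of Theorem 1.1 is that the two inhabitants are identified. We know of no earlier proof of this, even for $\mathbb N\to\mathbb N$.

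The construction is a homotopical form of realizability with truth [Tro73], organized as a gluing model [Shu15, KHS19]. We use the main theorem of [Boc23], and our verification of univalence follows Section 6 of that paper. Freely adding extension operations, as in Lemma 5.4, is an idea of [CCH23] that is developed in [Boc23]. That maps into truncated types need only finitely many coherences is a familiar principle, see [CKV15]. Proofs of the internal language conjecture have recently been announced [Mar26, Pet26]. We do not use them.

### Outline

Section 2 fixes the theories and states the results we quote. Section 3 defines $t^\circ$. Section 4 places HoTT and the cubical model in one presheaf category, and proves that truncated definable types are closed under the products we need. Section 5 constructs the logical relation. Section 6 computes it at set-level types and proves Theorem 1.1.

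## 2. Background

### 2.1. The theories

MLTT is the theory of [Boc23, §4.1]. Types have levels $k\in\mathbb N$. Types of level $k$ correspond bijectively to terms of a universe $\mathcal U_k$ of level $k+1$. They can be lifted to level $k+1$, up to an isomorphism of their sets of terms. Each level has $\Pi$-, $\Sigma$- and unit types with $\eta$-rules. It also has empty, boolean, identity and $W$-types with judgmental computation rules. We state function extensionality as the axiom that products of contractible types are contractible.

HoTT adds univalence, in the form $\mathsf{isContr}((B:\mathcal U_k)\times\mathsf{Equiv}(A,B))$. It also adds constants for propositional truncation: an operation $\|-\|:\mathcal U_k\to\mathcal U_k$, a map $A\to\|A\|$, a proof that $\|A\|$ is a proposition, and recursors into propositions of each level $j\ge k$. If these constants are left out, the theorem holds with the same proof.

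**Definition 2.1.** Let $\mathbb L$ be the theory with the type formers of MLTT and function extensionality, with no universes, and with types $\mathsf{if}\ b\ \mathsf{then}\ A\ \mathsf{else}\ B$ that compute on the two booleans. A **signature** $\Theta$ is a finite list of declarations. Each declares a constant $c:A$ or a family of types $X$ over $A$, where $A$ is a closed type of $\mathbb L$ over the earlier declarations. A **set-level type** is a closed type of $\mathbb L$ over $\Theta$.

We read $\Theta$ as a context of MLTT. A family $X$ becomes a variable $X:A\to\mathcal U_0$ with the hypothesis that each $X(a)$ is a set, expressed as contractibility of its loop spaces. Every type of $\mathbb L$ is then a set of level $0$, provably in MLTT. The type $\mathbb N$ is defined as a $W$-type. Terms with free variables of set-level types are covered by adding the variables to $\Theta$.

Fix $\Theta$. Let $\mathcal M_0$ and $\mathcal M$ be the syntactic models of MLTT and HoTT, with the entries of $\Theta$ added as constants. Every context is isomorphic to a closed type, and we use this tacitly.

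### 2.2. The strict Rezk completion

We use cartesian cubical sets with the cofibrations and composition structures of [Boc23, §2]. A family is *fibrant* if it has a composition structure. It has an *extension structure* if partial elements extend to total ones. This is equivalent to being fibrant and contractible.

The model $\mathcal M$ is freely generated by axioms, so the main theorem of [Boc23, §5] applies to it. Together with the first lemma of [Boc23, §6], it gives the following.

**Theorem 2.2 (Bocquet).** There are a model $\overline{\mathcal M}$ in cubical sets and a morphism $i:\mathcal M\to\overline{\mathcal M}$ with these properties.

1. The family $\overline{\mathcal M}.\mathsf{Tm}(\Gamma,A)$ is fibrant.
2. Paths in it from $a$ to $b$ are equivalent to terms of $\mathsf{Id}_A(a,b)$. It has an extension structure when $A$ is contractible.
3. For $\Gamma\vdash A$ in $\mathcal M$, every global element of $\overline{\mathcal M}.\mathsf{Tm}(i\Gamma,iA)$ is identified with $i(a)$ for some term $a$ of $\mathcal M$.

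Cubical sets have a model structure whose fibrations are the fibrant families, and whose trivial fibrations are the families with an extension structure [CMS20]. Mapping out of a cosimplicial frame on the terminal object gives a right Quillen functor $\mathrm{Sing}$ to simplicial sets [Hov99, Ch. 5]. It preserves limits, fibrations and trivial fibrations, and sends discrete objects to discrete objects. The vertices of $\mathrm{Sing}\,X$ are the global elements of $X$. For fibrant $X$, two vertices are connected exactly when a path joins them.

### 2.3. Simplicial presheaves

Let $\mathcal C$ be a small simplicial category. Let $\mathcal P$ be its category of simplicial presheaves with the injective model structure. Choose inaccessible cardinals $\kappa_0<\kappa_1<\cdots$ above the size of $\mathcal C$. We use four facts.

**(P1)** Fibrations interpret homotopy type theory [Shu19]. They are closed under $\Sigma$ and $\Pi$, and have identity types with a strict computation rule and propositional truncations. Those with $\kappa_k$-small fibers are classified by a fibrant univalent universe $\mathsf U_k$.

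**(P2)** The cofibrations are the monomorphisms. Hence a family is fibrant and contractible exactly when it has an extension structure for partial elements defined on arbitrary truth values $\alpha:\Omega$.

**(P3)** Maps between discrete presheaves are fibrations. A map between fibrant presheaves is surjective in the sense of HoTT if it is surjective on $\pi_0$ at every object of $\mathcal C$.

**(P4)** The cobar construction $D$ is the right adjoint of the bar resolution [Shu19, §8]. It preserves limits and discrete presheaves. It sends levelwise Kan fibrations to fibrations, and levelwise trivial fibrations to trivial fibrations. The natural map $P\to DP$ is a weak equivalence when $P$ is levelwise Kan.

We work in the internal language of the topos $\mathcal P$, and reason about fibrant types as in HoTT. There we write $\equiv$ for strict equality and $=$ for the identity type.

## 3. Cubical sets inside MLTT

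### 3.1. Universes of sets

The universes of MLTT need not be sets, so we replace them by universes of codes. The encoding of codes by an inductive family is standard, see [ABKSS21].

**Lemma 3.1.** In $\mathcal M_0$ there are sets $V_k$ of level $k+1$, with families of sets $\mathsf{El}:V_k\to\mathcal U_k$, that are closed under $\Pi$-, $\Sigma$-, identity and $W$-types. Each $V_k$ has codes for the empty, unit and boolean types, for the sets $X(a)$ declared in $\Theta$, and for $V_j$ and $\mathsf{El}(v)$ when $j<k$ and $v:V_j$.

*Proof.* Proceed by induction on $k$. Let $\mathsf{In}:\mathcal U_k\to\mathcal U_{k+1}$ be the inductive family with one constructor for each closure condition. For example, $\mathsf{In}(A)$ and $(a:A)\to\mathsf{In}(B(a))$ give $\mathsf{In}(\Pi(A,B))$. Such families are definable from $W$-types and function extensionality, with computation rules up to identification [Sat15]. Put $V_k=(A:\mathcal U_k)\times\mathsf{In}(A)$, and let $\mathsf{El}$ be the projection.

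Contracting singletons shows that $V_k$ is equivalent to the sum of the types of arguments of the constructors. For $\Pi$, this summand is $(a:V_k)\times(\mathsf{El}(a)\to V_k)$.

We show by induction on $v$ that $\mathsf{El}(v)$ is a set and that the loop space at $v$ is contractible. Sets are closed under the type formers, which gives the first claim. For the second, the base codes have parameters in sets. At a code with arguments $(a,b)$, the loop spaces at $a$ and at each $b(x)$ are contractible. So the loop space at $(a,b)$ is contractible by function extensionality. At an identity code $(a,x,y)$, use that $\mathsf{El}(a)$ is a set. ∎

Let $\mathcal E$ be the category whose objects are the closed types of $\mathcal M_0$ that are provably sets, and whose morphisms are functions up to identification. It is locally cartesian closed and has disjoint finite coproducts and $W$-types. These are computed by the type formers. With the universes $V_k$, it gives a model of extensional type theory by the usual splitting [LW15].

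### 3.2. The cubical model

The cartesian cubical set model [ABCFHL21, CMS20] is predicative and constructive. It can be built in extensional type theory with universes and $W$-types; see [CHS22, Uem19] for this use of the metatheory. We apply it to $\mathcal E$.

The result is a model $\mathcal K$ of HoTT whose contexts are the cubical sets in $\mathcal E$. Its types of level $k$ are the families valued in $V_k$ with a composition structure. Its $\Pi$-, $\Sigma$-, finite and $W$-types are those of presheaves, and its identity types are equivalent to path types.

For truncation we use the construction of [CCH23]. Let $\|X\|$ be freely generated by $X$ and by an operation that, given one element of $\|X\|$, extends any partial element. Cofibrations are decidable at each cube, so this object is built from normal forms without quotients [CHM18, Swa18]. Coercion along a line is defined by recursion from coercion in $X$. Composition is coercion followed by extension. Extension also shows that $\|X\|$ is a proposition. The recursor exists because an inhabited fibrant proposition has an extension structure.

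### 3.3. The translation

For $S\in\mathcal E$, let $\delta S$ be the constant cubical set. Families of constant cubical sets are fibrant, and their paths are constant. The functor $\delta$ preserves finite limits, finite coproducts, $\Pi$-types and $W$-types. We regard each context of $\mathbb L$ as an object of $\mathcal E$.

**Lemma 3.2.** The signature $\Theta$ can be interpreted in $\mathcal K$, giving $[\![-]\!]:\mathcal M\to\mathcal K$, in such a way that there are maps
$$q_\Gamma:[\![\Gamma]\!]\to\delta\Gamma$$
for the contexts of $\mathbb L$. These maps are natural in the substitutions of $\mathbb L$, and each $q_{\Gamma.A}$ is a fiberwise equivalence over $q_\Gamma$.

*Proof.* We use induction on $\Theta$, and within it induction on the syntax of $\mathbb L$. Write $q$ for the maps on fibers. An equivalence onto a discrete type has a strict section, and any two points with the same image are joined by a path. A function into a discrete type therefore factors uniquely through it.

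For finite types $q$ is the evident isomorphism. For $\Sigma$-types it is defined componentwise, and for $\mathsf{if}$ by cases. For $\Pi$-types, $q(f)$ is the unique function with $q(f)(qx)=q(fx)$. For $W$-types, $q$ is defined by recursion, with
$$q(\mathsf{sup}(x,f))=\mathsf{sup}(qx,f'),\qquad f'(qz)=q(fz).$$
For identity types, $q$ is the unique map to the subsingleton $qx=qy$. All these maps are equivalences, because the type formers preserve equivalences. Their defining equations determine them, so they commute with substitution.

For a term $a$ we must check $q\circ[\![a]\!]=\delta a\circ q$. This is a proposition, so the equations of $\mathbb L$ impose no condition. For constructors, projections and application it holds by definition of $q$. For eliminators of inductive types it follows by induction in $\mathcal K$, since equality in a discrete family is fibrant. For function extensionality, both sides lie in a subsingleton.

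Finally, interpret a declared family $X$ by $x\mapsto\delta X(qx)$, which is a family of sets in $\mathcal K$. Interpret a constant $c:A$ by a preimage of $c$ under $q$. ∎

**Definition 3.3.** Let $t$ be a closed term of $\mathcal M$ of a set-level type $A$. The map $q\circ[\![t]\!]:1\to\delta A$ is a morphism $1\to A$ in $\mathcal E$. We let $t^\circ$ be a term of $\mathcal M_0$ that represents it.

## 4. Presheaves over the syntax

From now on $\mathcal C$ is the simplicial category whose objects are the contexts of $\mathcal M$, with
$$\mathcal C(\Gamma,\Delta)=\mathrm{Sing}\,\overline{\mathcal M}(i\Gamma,i\Delta).$$
By Theorem 2.2, its mapping spaces are Kan complexes, and $\pi_0\mathcal C(\Gamma,\Delta)$ is the set of substitutions of $\mathcal M$ up to identification.

### 4.1. The Yoneda embedding

**Definition 4.1.** A functor $G$ from the contexts of a model to $\mathcal P$ is **exact** if:

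- it preserves the terminal object and pullbacks of context projections;
- it sends each projection $\Gamma.A\to\Gamma$ to a fibration, which is trivial when $A$ is contractible.

For $\gamma:G\Gamma$, we write $GA(\gamma)$, or just $GA$, for the fiber of $G(\Gamma.A)$. The operations of type theory act on these fibers and satisfy their equations strictly, because $G$ is a functor. We keep the names $\mathsf{app}$, $\mathsf{refl}$ and $\mathsf{sup}$ for these actions.

**Lemma 4.2.** An exact functor $G$ preserves $\Sigma$-types up to isomorphism. For $a,b:GA$, the map
$$\theta:(a=b)\to G\,\mathsf{Id}_A(a,b),\qquad\theta(\mathsf{refl})\equiv\mathsf{refl},$$
is an equivalence. Consequently $G$ preserves equivalences, propositions and sets.

*Proof.* The first claim follows from $\Gamma.A.B\cong\Gamma.\Sigma(A,B)$. For the second, both sides have contractible total spaces as $b$ varies. The remaining notions are expressed by contractibility of types built from $\Sigma$- and identity types. ∎

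Write $Y\Delta=\mathcal C(-,\Delta)$ and $\mathbf y\Delta=DY\Delta$.

**Lemma 4.3.** The functor $\mathbf y$ is exact on $\mathcal M$, and the map
$$\mathbf y\,\Pi(A,B)\to\big((a:\mathbf yA)\to\mathbf yB(a)\big)$$
given by application is an equivalence.

*Proof.* At $\Gamma$, the map $Y(\Delta.A)\to Y\Delta$ is $\mathrm{Sing}$ of the family $\sigma\mapsto\overline{\mathcal M}.\mathsf{Tm}(i\Gamma,iA[\sigma])$. Exactness follows from Theorem 2.2 and (P4).

The second claim concerns a map of fibrations over some $\mathbf y\Delta$. It suffices to check it at each $\Gamma$, over one vertex in each component of $\mathbf y\Delta(\Gamma)$. That vertex can be taken to be a substitution of $\mathcal M$. After pulling back, we may assume that it is the identity of $\Gamma$.

The fiber of the target is then the space of sections of $\mathbf yB$ over $Y\Gamma\times_{\mathbf y\Gamma}\mathbf y(\Gamma.A)$. The map from $Y(\Gamma.A)$ to this pullback is a weak equivalence, by (P4) and right properness. By the Yoneda lemma, the space of sections is thus equivalent to $\mathrm{Sing}\,\overline{\mathcal M}.\mathsf{Tm}(\Gamma.A,B)$. The fiber of the source is equivalent to $\mathrm{Sing}\,\overline{\mathcal M}.\mathsf{Tm}(\Gamma,\Pi(A,B))$. Application is an isomorphism between these two spaces. ∎

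### 4.2. Small types

**Definition 4.4.** A fibrant type $R$ is **$k$-small** if there is $A:\mathbf y\mathcal U_k$ with $\mathbf yA\simeq R$. It is **small** if it is $k$-small for some $k$. We write $\mathcal R_k$ for the type of $k$-small $k$-types in $\mathsf U_k$.

Smallness expresses definability in HoTT. It is not a condition on cardinality.

**Lemma 4.5.**

1. Being $k$-small is a proposition, and implies being $(k+1)$-small.
2. The $k$-small types are closed under $\Sigma$-, $\Pi$- and identity types.
3. The type $\mathcal R_k$ is a $(k+1)$-small $(k+1)$-type.
4. The images under $\mathbf y$ of the empty, boolean, $W$- and truncation types satisfy their elimination principles for small families. The computation rules hold up to identification.

*Proof.* By Lemmas 4.2 and 4.3, $\mathbf y$ commutes with $\Sigma$-, $\Pi$- and identity types up to equivalence. Applying it to the univalence axiom shows that $\mathbf y\mathcal U_k\to\mathsf U_k$ is an embedding. This gives (1), using lifting for the second part.

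A family of $k$-small types is therefore the same as a map into $\mathbf y\mathcal U_k$, and (2) follows. The type $\mathcal R_k$ is equivalent to the image under $\mathbf y$ of the type of $k$-types in $\mathcal U_k$, which gives (3). For (4), apply $\mathbf y$ to the closed terms that state the elimination principles together with their computation rules. ∎

### 4.3. Cubical sets as presheaves

For $S\in\mathcal E$, define a discrete presheaf by $hS(\Gamma)=\pi_0\mathcal C(\Gamma,S)$. The natural map $\mathbf yS\to hS$ is an equivalence, because $S$ is a set.

The functor $h$ preserves finite limits. Indeed, the pullback of $f$ and $g$ in $\mathcal E$ is the type of triples $(s,s',p)$ with $p:\mathsf{Id}(fs,gs')$, and $p$ ranges over a proposition.

Let $X$ be a cubical set in $\mathcal E$, with sets of cubes $X_n$. For each $\Gamma$, the sets $hX_n(\Gamma)$ form an ordinary cubical set $hX(\Gamma)$. Define
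$$FX=D\big(\Gamma\mapsto\mathrm{Sing}\,hX(\Gamma)\big).$$

**Lemma 4.6.** The functor $F$ is exact on $\mathcal K$, and $F(\delta S)\cong hS$.

*Proof.* The functors $h$, $\mathrm{Sing}$ and $D$ preserve finite limits, and the last two preserve discrete objects.

For a fixed cofibration on a fixed cube, partial elements form a finite limit of sets of cubes [Boc23, §2.7]. The proof of this is valid in $\mathcal E$. A composition structure in $\mathcal E$ thus gives, for each ordinary cube and cofibration, maps between finite limits that satisfy boundary and uniformity equations. These are preserved by $h(-)(\Gamma)$.

So a type of $\mathcal K$ gives a fibrant family of ordinary cubical sets at each $\Gamma$. The same argument applies to extension structures. Now apply $\mathrm{Sing}$ and (P4). ∎

### 4.4. Products over covered types

The types $FX$ need not be small. They do satisfy a weaker condition.

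**Definition 4.7.** Every fibrant type is **$(k,0)$-covered**. A fibrant type is **$(k,m+1)$-covered** if it merely admits a surjection from a $k$-small type, and all its identity types are $(k,m)$-covered.

By induction, a $(k,m+1)$-covered type is $(k,m)$-covered. Here $k$, $m$, and $n$ below, are external integers.

**Lemma 4.8.** Let $n\ge-2$. If $Z$ is $(k,n+2)$-covered and $T$ is a family of $k$-small $n$-types over $Z$, then $(z:Z)\to T(z)$ is $k$-small.

*Proof.* We use induction on $n$. For $n=-2$ the product is contractible.

Let $n\ge-1$. The conclusion is a proposition, so we may choose a surjection $p:S\to Z$ with $S$ $k$-small. Consider the restriction map
$$\big((z:Z)\to T(z)\big)\to\big((x:S)\to T(px)\big).$$
Its codomain is $k$-small, so it suffices to show that its fibers are. The fiber over $s$ is equivalent to $(z:Z)\to E(z)$, where
$$E(z)=(u:T(z))\times\big((x:S)\to(e:px=z)\to u=e_*s(x)\big).$$

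The type $px=z$ is $(k,n+1)$-covered, and $u=e_*s(x)$ is a $k$-small $(n-1)$-type. By the induction hypothesis, the product over $e$ is $k$-small. Hence $E(z)$ is $k$-small by Lemma 4.5.

Moreover, $E(z)$ is a fiber of the constant-function map $T(z)\to(\mathsf{fib}_p(z)\to T(z))$. The type $\mathsf{fib}_p(z)$ is merely inhabited and $T(z)$ is an $n$-type, so this map is $(n-1)$-truncated [UFP13, Lemma 8.6.1].

Thus $E$ is a family of $k$-small $(n-1)$-types over $Z$. A second use of the induction hypothesis shows that its product is $k$-small. ∎

**Lemma 4.9.** Let $X$ be a type of level $k$ in $\mathcal K$, over a context $\Xi$ built from types. Then $FX(\xi)$ is $(k,m)$-covered for every $m$ and every $\xi:F\Xi$.

*Proof.* The inclusions of vertices $\delta\Xi_0\to\Xi$ and $\delta(\Xi.X)_0\to\Xi.X$ give a square
$$\begin{array}{ccc}\mathbf y((\Xi.X)_0)&\longrightarrow&F(\Xi.X)\\ \downarrow&&\downarrow\\ \mathbf y(\Xi_0)&\longrightarrow&F\Xi .\end{array}$$
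The left map has $k$-small fibers, since $X$ takes values in $V_k$.

At each object $\Gamma$, the square is weakly equivalent to the inclusion of the sets of vertices into the Kan fibration
$$\mathrm{Sing}\,h(\Xi.X)(\Gamma)\to\mathrm{Sing}\,h\Xi(\Gamma).$$
So the bottom map is surjective on $\pi_0$, and so is the map from the top left corner to the homotopy pullback. By (P3), both are surjective.

Hence $FX(\xi)$ admits a surjection from a $k$-small type when $\xi$ comes from $\mathbf y(\Xi_0)$, and it merely does so for every $\xi$. Its identity types are the fibers of $F\,\mathsf{Id}_X$ by Lemma 4.2, and $\mathsf{Id}_X$ is again a type of level $k$. We conclude by induction on $m$. ∎

For the rest of the paper, put
$$G\Gamma=\mathbf y\Gamma\times F[\![\Gamma]\!].$$
This is an exact functor on $\mathcal M$. Lemmas 4.5, 4.8 and 4.9 give the closure property we need.

**Corollary 4.10.** Let $A$ be a type of $\mathcal M$ of level $k\le j$. The product of a family of $j$-small $j$-types over $F[\![A]\!](\xi)$, or over $GA(\gamma)$, is a $j$-small $j$-type. ∎

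## 5. The relational model

We construct a model displayed over $\mathcal M$.

**Construction 5.1.** The displayed sorts are as follows.

- A context over $\Gamma$ is a presheaf $\Gamma^\bullet$ with a map to $G\Gamma$. We write $\gamma$ for the image of $\gamma^\bullet$.
- A substitution over $\sigma$ is a map over $G\sigma$.
- A type over a type $A$ of level $k$ is a map $A^\bullet:(\gamma^\bullet:\Gamma^\bullet)\to GA(\gamma)\to\mathcal R_k$.
- A term over $a$ is a section $(\gamma^\bullet:\Gamma^\bullet)\to A^\bullet(\gamma^\bullet,Ga(\gamma))$.

Substitution is precomposition. The extension of $\Gamma^\bullet$ by $A^\bullet$ is the total space of $A^\bullet$.

Since $GA=\mathbf yA\times F[\![A]\!]$, a displayed type is a relation between $A$ and its cubical interpretation.

We define each operation once, in the generic context of its arguments, and apply it pointwise. Stability under substitution is then automatic, and we omit $\gamma^\bullet$ from the notation. We also replace fibrant types by codes in $\mathsf U_k$ without comment. This changes them only up to isomorphism, which is harmless: the theory has no equations between type formers.

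### 5.1. Pi-types, Sigma-types and universes

We use the usual formulas for gluing [KHS19]:
$$\begin{aligned}
\Pi^\bullet(f)&=(a:GA)\to(a^\bullet:A^\bullet(a))\to B^\bullet(a^\bullet,\mathsf{app}(f,a)),\\
\Sigma^\bullet(a,b)&=(a^\bullet:A^\bullet(a))\times B^\bullet(a^\bullet,b),\\
\mathsf{Unit}^\bullet(u)&=1,\\
\mathcal U_k^\bullet(A)&=GA\to\mathcal R_k .
\end{aligned}$$
The first three lie in $\mathcal R_k$, by Lemma 4.5 and Corollary 4.10. The last lies in $\mathcal R_{k+1}$, by Lemma 4.5(3) and Corollary 4.10.

Abstraction, application, pairing and projections are those of $\mathcal P$, so their equations hold strictly. Currying identifies displayed terms of $\mathcal U_k$ with displayed types of level $k$. Lifting is the inclusion of $\mathcal R_k$ in $\mathcal R_{k+1}$.

### 5.2. Identity types

For $p:G\,\mathsf{Id}_A(a,b)$, define
$$\mathsf{Id}^\bullet(a^\bullet,b^\bullet,p)=\big(w:(a,a^\bullet)=(b,b^\bullet)\big)\times\big(\theta(\mathsf{ap}_{\mathsf{fst}}\,w)=p\big).$$
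The displayed reflexivity is $(\mathsf{refl},\mathsf{refl})$. The eliminator uses path induction on the second component and then on $w$. It computes strictly on the displayed reflexivity.

Since $\theta$ is an equivalence, we have
$$\mathsf{Id}^\bullet(a^\bullet,b^\bullet,p)\simeq\big(\theta^{-1}(p)_*a^\bullet=b^\bullet\big).\tag{1}$$
In particular, $\mathsf{Id}^\bullet$ takes values in $\mathcal R_k$.

### 5.3. Function extensionality and univalence

The operations defined so far determine relations $\mathsf{isContr}^\bullet$ and $\mathsf{isEquiv}^\bullet$.

**Lemma 5.2.** For $c:G\,\mathsf{isContr}(A)$,
$$\mathsf{isContr}^\bullet(c)\simeq\big((a:GA)\to\mathsf{isContr}(A^\bullet(a))\big).$$
For $f:G(A\to B)$ with $f^\bullet:\Pi^\bullet(f)$, and $e:G\,\mathsf{isEquiv}(f)$,
$$\mathsf{isEquiv}^\bullet(f^\bullet,e)\simeq\big((a:GA)\to\mathsf{isEquiv}(f^\bullet(a))\big).$$

*Proof.* By exactness, $GA$ is contractible in the first statement. Let $a_0$ be the first component of $c$. Unfold the left side, and contract the quantification over $GA$ to $a_0$. By (1), and because loops in $GA$ are trivial, what remains is
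$$(x:A^\bullet(a_0))\times\big((y:A^\bullet(a_0))\to x=y\big).$$
This is equivalent to the right side.

For the second statement, apply the first to the fibers of $f$. The left side becomes the assertion that
$$(a^\bullet:A^\bullet(a))\times\mathsf{Id}^\bullet(f^\bullet(a,a^\bullet),b^\bullet,p)$$
is contractible for all $b$, $b^\bullet$, $a$ and $p:G\,\mathsf{Id}(\mathsf{app}(f,a),b)$. The pair $(b,p)$ ranges over a contractible type, so we may take $p$ to be $\mathsf{refl}$. By (1), the assertion says that the fibers of each $f^\bullet(a)$ are contractible. ∎

**Proposition 5.3.** Function extensionality and univalence have displayed witnesses.

*Proof.* For function extensionality, Lemma 5.2 turns the displayed hypothesis into contractibility of all values of $B^\bullet$. Then every $\Pi^\bullet(f)$ is contractible, and Lemma 5.2 gives the displayed conclusion.

For univalence, fix $A$, $A^\bullet$ and a point $(B,f,e)$ of $G((B:\mathcal U_k)\times\mathsf{Equiv}(A,B))$. By Lemma 5.2, it suffices to prove the contractibility of
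$$(B^\bullet:GB\to\mathcal R_k)\times\big((a:GA)\to A^\bullet(a)\simeq B^\bullet(\mathsf{app}(f,a))\big).$$
The map $\mathsf{app}(f,-):GA\to GB$ is an equivalence by Lemma 4.2. So this type is equivalent to
$$(a:GA)\to(R:\mathcal R_k)\times(A^\bullet(a)\simeq R).$$
It is contractible because $\mathcal R_k$ is a subtype of the univalent universe $\mathsf U_k$. ∎

### 5.4. Inductive types

For the empty type, take $\mathsf{Empty}^\bullet(x)=1$. The first component of $x$ lies in $\mathbf y\,\mathsf{Empty}$, so it gives an element of any small type. This interprets the eliminator.

For booleans and $W$-types, Lemma 4.5(4) only gives computation rules up to identification. We first show how to make them strict.

Fix fibrant types $I$ and $S$, a fibrant family $P$ over $S$, and maps $o:S\to I$ and $r:(s:S)\to P(s)\to I$, all with $\kappa_k$-small fibers over the ambient context. An **algebra** is a family $R:I\to\mathcal R_k$ with a map
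$$c:(s:S)\to\big((p:P(s))\to R(r(s,p))\big)\to R(o(s)).$$
Let $Q$ be a family over the total space of $R$, with values in some $\mathcal R_j$. A **method** for $Q$ is a map
$$m:(s,\rho)\to\big((p:P(s))\to Q(\rho(p))\big)\to Q(c(s,\rho)).$$
The algebra is **weakly inductive** if, for each $j$, there is an operation that assigns to $Q$ and $m$ a section $e$ of $Q$ with identifications
$$e(c(s,\rho))=m(s,\rho,e\circ\rho).$$
It is **inductive** if there is such an operation for which these equations hold strictly.

**Lemma 5.4.** For every weakly inductive algebra $R$, there is an inductive algebra $R'$ with a map of algebras $R'\to R$ that is a fiberwise equivalence.

*Proof.* Let $C$ be the family over the total space of $R$ that is freely generated by an extension structure and by the constructor
$$\mathsf{node}:(s,\rho)\to\big((p:P(s))\to C(\rho(p))\big)\to C(c(s,\rho)).$$
This is a $W$-type with reductions in a presheaf topos [Swa18]. Its fibers are $\kappa_k$-small.

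By (P2), $C$ is fibrant and contractible. So $R'(i)=(x:R(i))\times C(x)$ is equivalent to $R(i)$, and lies in $\mathcal R_k$. The pair $(c,\mathsf{node})$ gives an algebra structure $c'$ on $R'$, and the projection is a map of algebras. Weak inductivity is invariant under equivalence of algebras, so $R'$ is weakly inductive.

Given $Q$ and $m$ over $R'$, let $e$ be the section provided by weak inductivity. By induction on $C$, we construct a section of the contractible fibrant family
$$Z(z)=(v:Q(z))\times(v=e(z)).$$

At $\mathsf{node}$, suppose that pairs $(v_p,w_p)$ are given for all $p$. Take $m(s,\rho,v)$ as the first component. The second is the composite
$$m(s,\rho,v)=m(s,\rho,e\circ\rho)=e(c'(s,\rho)).$$
Here the first identification comes from the $w_p$, and the second from the weak computation rule.

At an extension of a partial element, the induction hypothesis is a partial element of $Z$ at that extension. We extend it by (P2). This respects the equation of the extension structure.

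The first component of the resulting section satisfies the computation rule strictly. ∎

An inductive algebra interprets the displayed eliminator. Indeed, take $Q$ to be the displayed motive, evaluated at the image under $G$ of the eliminator of $\mathcal M$. The displayed induction step is a method for $Q$, because the computation rule of $\mathcal M$ is strict. So it remains to find weakly inductive algebras.

**Booleans.** Take $I=G\,\mathsf{Bool}$, let $S$ consist of the two constructors, and let $P$ be empty. We have $F[\![\mathsf{Bool}]\!]\cong h\,\mathsf{Bool}$ by Lemma 4.6. Let $R(b,x)$ say that $x$ is the image of $b:\mathbf y\,\mathsf{Bool}$. This is a small proposition. Its total space is equivalent to $\mathbf y\,\mathsf{Bool}$, compatibly with the constructors. So $R$ is weakly inductive by Lemma 4.5(4).

**$W$-types.** Let $W=W(A,B)$, and suppose that $A^\bullet$ and $B^\bullet$ are given. Take $I=GW$ and
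$$S=(a:GA)\times A^\bullet(a)\times G(B(a)\to W),\qquad P(a,a^\bullet,f)=(b:GB(a))\times B^\bullet(a^\bullet,b).$$
The maps $o$ and $r$ are given by $\mathsf{sup}(a,f)$ and $\mathsf{app}(f,b)$.

The type $F[\![W]\!]\to\mathcal R_k$ is small by Corollary 4.10. We can therefore define $R(w,-)$ by recursion on $w:\mathbf yW$. The constructor $\mathsf{sup}$ is an equivalence onto $F[\![W]\!]$ by Lemma 4.2. So it is enough to give the value at a pair of constructor applications, that is, at $\mathsf{sup}(a,f):GW$. We require
$$R(\mathsf{sup}(a,f))\simeq(a^\bullet:A^\bullet(a))\times\big((b:GB(a))\to B^\bullet(a^\bullet,b)\to R(\mathsf{app}(f,b))\big).\tag{2}$$
The right side uses $R$ only at immediate subtrees of the first component, and it lies in $\mathcal R_k$ by Corollary 4.10. So the recursion is legitimate, and its computation rule gives (2). The inverse of (2) is the algebra structure $c$.

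To prove weak inductivity, let $Q$ and $m$ be given. For $w:\mathbf yW$, put
$$H(w)=(x:F[\![W]\!])\to(z:R(w,x))\to Q(z).$$
This type is small by Corollary 4.10. Suppose that $w=\mathsf{sup}(a_0,f_0)$. Precomposition with $c$ identifies $H(w)$ with the type of functions
$$(s,\rho)\to Q(c(s,\rho)),$$
where $s$ ranges over the shapes whose components in $\mathbf y$ are $(a_0,f_0)$. This uses (2) and the invertibility of $\mathsf{sup}$ on $F[\![W]\!]$.

Given elements of $H$ at the immediate subtrees of $w$, the method $m$ provides such a function. Induction on $\mathbf yW$ therefore gives a section of $H$, that is, a section of $Q$. Precomposing its computation rule with $c$ gives the required identifications.

### 5.5. Propositional truncation

Let $T=(a:GA)\times A^\bullet(a)$, where $A$ has level $k$. By Lemma 4.9, there merely exists a surjection onto $T$ from a $k$-small type $S$. The truncation of $S$ in $\mathcal M$, transported along $\mathbf y$, is a $k$-small proposition $R$. It receives a map from $T$, and every map from $T$ to a small proposition factors through it.

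A $k$-small proposition with this universal property among $k$-small propositions is unique. So $R$ is well defined, independently of $S$. We put $\|A\|^\bullet(u)=R$ for all $u$. The map $T\to R$ interprets the constructor. By (1), the proof that $\|A\|$ is a proposition has a displayed witness.

For the recursor, let $B^\bullet$ lie over a proposition $B$, with a displayed proof of this fact. Then $GB$ is a proposition, and (1) shows that the values of $B^\bullet$ are propositions. We must produce an element of one of these values from an element of $R$. The values are small, so we may assume that an element of $T$ is given. The displayed map from $A$ to $B$ sends it to an element of some value of $B^\bullet$, which we transport along $GB$.

This completes the displayed model, apart from the constants of $\Theta$.

## 6. Elimination of univalence

For a context $\Gamma$ of $\mathbb L$, Lemmas 3.2 and 4.6 give maps
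$$\mathbf y\Gamma\longrightarrow h\Gamma\longleftarrow F[\![\Gamma]\!].$$
We write $[-]$ for both. They are equivalences, and they are strictly natural in the substitutions of $\mathbb L$. In particular they commute with application, pairing and constructors.

For a type $A$ over $\Gamma$, they restrict to equivalences from the fibers $\mathbf yA$ and $F[\![A]\!]$ onto the fibers of $h(\Gamma.A)\to h\Gamma$. Strict equality in $h\Gamma$ is a fibrant proposition by (P3). It is small, because $h\Gamma\simeq\mathbf y\Gamma$.

**Proposition 6.1.** The constants of $\Theta$ have displayed witnesses, so that the relational model has a section over $\mathcal M$. They can be chosen so that, for every type $A$ of $\mathbb L$ over a context $\Gamma$ and every point of $\Gamma^\bullet$,
$$A^\bullet(a,x)\simeq([a]\equiv[x]).$$

*Proof.* We use induction on $\Theta$, and within it induction on the contexts and types of $\mathbb L$. For contexts, the claim is that the two components of a point of $\Gamma^\bullet$ have the same image in $h\Gamma$. This follows from the claim for types. The claim for types is stable under substitution.

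*Finite types and $\Sigma$-types.* For the unit and empty types, both sides are true. For booleans, the claim is the definition of the relation, up to the equivalence of Lemma 5.4. For $\Sigma$-types it holds componentwise.

*Identity types.* The values of $A^\bullet$ are propositions, so $\mathsf{Id}^\bullet$ is contractible by (1). The right side is true as well, since identity types of sets are propositions.

*$\Pi$-types.* By the induction hypothesis, $\Pi^\bullet(f,g)$ is the proposition that
$$\mathsf{app}([f],[a])\equiv\mathsf{app}([g],[x])\quad\text{whenever}\quad[a]\equiv[x].$$
Every element of the relevant fiber of $hA$ is of the form $[a]\equiv[x]$. So this says that $[f]$ and $[g]$ agree on all arguments. By Lemma 4.3 and function extensionality in $\mathcal P$, that is equivalent to $[f]\equiv[g]$.

*$W$-types.* For $w:\mathbf yW$, the assertion that the claim holds for $w$ and all $x$ is a small proposition. We prove it by induction on $w$. Write $w=\mathsf{sup}(a,f)$ and $x=\mathsf{sup}(x',g)$. By (2) and the induction hypotheses, $W^\bullet(w,x)$ says that $[a]\equiv[x']$ and that $[f]$ and $[g]$ agree on all arguments. As for $\Pi$-types, the latter means $[f]\equiv[g]$. Since $\mathsf{sup}$ is invertible, the two conditions together are equivalent to $[w]\equiv[x]$.

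*Conditional types.* The claim for $\mathsf{if}\ b\ \mathsf{then}\ A\ \mathsf{else}\ B$ is a small proposition depending on a point of the total space of $\mathsf{Bool}^\bullet$. At the two constructors, it is the claim for $A$ and for $B$. It follows by induction on $\mathsf{Bool}^\bullet$.

*Declarations.* For a declared family $X$, define $X^\bullet(u,v)$ to be $[u]\equiv[v]$. Its values are propositions. By (1) and Lemma 5.2, the hypothesis that $X$ is a family of sets has a displayed witness. For a constant $c:A$, we have $q[\![c]\!]=c$ by construction. So the two components of $Gc$ have the same image in $hA$, and the claim for $A$ gives a displayed witness. ∎

*Proof of Theorem 1.1.* A term in context $\Theta$ is a closed term of $\mathcal M$. Let $t$ be such a term, of set-level type $A$. The section of the relational model gives a global element of
$$A^\bullet(\mathbf yt,\,F[\![t]\!]).$$
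By Proposition 6.1, $[\mathbf yt]$ and $[F[\![t]\!]]$ are the same element of $hA(1)=\pi_0\mathcal C(1,A)$. This is the set of closed terms of $A$ in $\mathcal M$ up to identification. The first element is the class of $t$. The second is the class of $t^\circ$, by Definition 3.3. This proves (1).

For (2), suppose that $t$ and $u$ are identified in HoTT. Then $[\![t]\!]$ and $[\![u]\!]$ are joined by a path in $\mathcal K$. Paths in $\delta A$ are constant, so $q[\![t]\!]=q[\![u]\!]$. By the definition of $\mathcal E$, the terms $t^\circ$ and $u^\circ$ are identified in MLTT. Conversely, an identification of $t^\circ$ with $u^\circ$ in MLTT is also one in HoTT, and we compose it with the two identifications given by (1). ∎

The theorem also applies to families that are not set-level, once they are known to be finite or decidable.

**Corollary 6.2.** Let $A$ be a set-level type, and let $P:A\to\mathcal U_k$ be any family of HoTT.

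1. If HoTT proves that each $P(a)$ is finite, there is a function $n:A\to\mathbb N$ of MLTT such that HoTT proves $(a:A)\to\|\mathsf{Equiv}(P(a),\mathsf{Fin}(n(a)))\|$.
2. If HoTT proves that each $P(a)$ is a decidable proposition, there is a function $d:A\to\mathsf{Bool}$ of MLTT that provably decides $P$. Moreover, HoTT proves $(a:A)\to P(a)$ if and only if MLTT proves that $d$ is constantly true.

*Proof.* Apply Theorem 1.1 to the cardinality function and to the characteristic function of $P$. For the last claim, take $u$ to be the constant function in Theorem 1.1(2). It is a term of $\mathbb L$, so Lemma 3.2 identifies $u^\circ$ with $u$ in MLTT. ∎

## 7. Future work

General higher inductive types are outside the reach of this proof. The relation over a sphere should be equality, and its values are not truncated. Truncating them is not an option, because a sphere can be eliminated into a universe. Treating such types would need a replacement for Lemma 4.8 that works in all dimensions at once.

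The term $t^\circ$ may use function extensionality. This is unavoidable in general, since instances of that axiom are set-level types. For the finite types over $\mathbb N$ one can ask for a term that uses no axioms at all.

The translation of Section 3 is constructive, but the proof of its correctness uses the injective model structure on simplicial presheaves. A constructive model with properties (P1)–(P4), over the cubical category $\overline{\mathcal M}$, would give a direct construction of the identification between $t$ and $t^\circ$.
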